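# LOCAL PINNING IN AN INFINITE ELASTIC MEDIUM: FROM ONE IMPURITY TO THE FORCE–VELOCITY LAW

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theory of local (strong) pinning obtains the force–velocity law of a sliding elastic medium by treating every impurity as if it were alone. We derive this law, with an error bound, from the Langevin equation of an infinite three-dimensional charge density wave with impurity concentration $n$. The force needed for a velocity $v$ is $v+nF(v,T)$, up to $n^{8/7}$ times a logarithm. Here $F$ is the friction of one impurity, including both the retarded elastic response and the thermal noise. As $T\to0$ at fixed $n$, the velocity $e^{-U/T}$ is reached at the force $n\Phi(U)+O(n^{8/7}\ln(1/n))$. The function $\Phi(U)$ is the energy lost per period by an impurity that crosses all barriers lower than $U$. In particular, the activation energy of the infinite medium stays below a single-impurity barrier down to forces much smaller than $n$. The pinning potential may have any strength and any number of metastable states. No adiabatic, two-state or independence approximation is made.

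## 1 Introduction

Charge density waves, vortex lattices and Wigner crystals slide through their host against the resistance of impurities. When the impurities are rare and strong, this resistance is computed from the theory of local pinning. One solves for a single impurity in a uniformly moving medium and multiplies its mean force by the concentration $n$.

The scheme goes back to Labusch [1] and to Larkin and Ovchinnikov [2]. Larkin and Brazovskii [3] added the thermal decay of metastable states. The review by Brazovskii and Nattermann [4] develops this into a sequence of force–velocity regimes, based on a kinetic equation for two states. Later, Thomann, Geshkenbein and Blatter [5] treated the retarded response of the medium at $T=0$. Buchacek, Willa, Geshkenbein and Blatter [6] gave a quantitative adiabatic theory of creep with Kramers rates, in which the barrier saturates at small drive. Pairs of defects were considered for the critical force [7]. On the mathematical side, there are zero-temperature theorems on pinning and on positive speed [8–10], and on static pinning by dilute defects in a free boundary problem [11].

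The force–velocity laws of [3–6] all assume that the impurities act independently. To our knowledge the error of this assumption has never been bounded, and there are three reasons to question it. The $1/|x|$ distortions of independent impurities add up to a field of infinite variance. An infinite sample contains arbitrarily large atypical regions. Finally, one period of creep lasts a time $e^{U/T}$, long enough for very rare collective fluctuations to occur.

The aim of this article is to control all three effects. For a bistable impurity our leading term at low temperature is that of [3,4,6], and at $T=0$ our single-impurity equation is of the type studied in [5]. What is new is the proof that these terms govern the interacting infinite system, the power-law error bound, and the extension to arbitrary potentials, temperatures and velocities.

Several tools are borrowed. We use the no-passing property [12], correctors of the kind used for perforated media [13], and the counting of contacts with sliding paraboloids [14]. The barrier-limited states of Section 2.3 resemble those of [15], and the relaxation estimate of Appendix B follows the idea of [16].

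Sections 2 and 3 give the model and the results. Sections 4 and 5 treat the interference of impurities and the rare regions. Section 6 completes the proofs, with two estimates deferred to the appendices.

## 2 The elastic medium and a single impurity

### 2.1 Model

We take the Fukuyama–Lee–Rice model [17] on $\mathbb Z^3$, with the period, the stiffness and the mobility equal to one:

$$
du_x=\big[\Delta u_x+f+\omega_x\,g(u_x-\theta_x)\big]dt+\sqrt{2T}\,dB_x . \tag{1}
$$

Here $\Delta$ is the lattice Laplacian and the $B_x$ are Brownian motions. The occupation $\omega_x$ is $1$ with probability $n$ and $0$ otherwise, and $\theta_x$ is uniform on $[0,1)$. All these variables are independent, and $\langle\cdot\rangle$ averages over all of them.

The pinning force is $g=-V'$, where $V$ is any $C^2$ function of period one. We fix $A\ge1$ with $|g|,|g'|\le A$. Throughout, $0\le T\le1$ and $n\le n_0$. The constants $n_0,C,c$ depend only on $V$ unless stated otherwise.

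Let $p_s$ be the kernel of $e^{s\Delta}$, and let $G=\int_0^\infty p_s\,ds$ and $G_0=G(0)$. For a unit vector $e$ one has $G(e)=G_0-\frac16$. We use the standard bounds, valid for $L\ge1$,

$$
\begin{gathered}
\int_0^{L^2}\!p_s(z)\,ds\le\frac{Ce^{-c|z|/L}}{1+|z|},\qquad p_{L^2}(z)\le\frac{Ce^{-c|z|/L}}{L^3},\qquad \int_{L^2}^\infty\! p_s(z)\,ds\le \frac CL,\\
\int_0^\infty p_s(z)^2ds\le\frac{C}{|z|^{4}},\qquad \sum_z|p_s(z+e)-p_s(z)|\le \frac{C}{\sqrt s}.
\end{gathered}\tag{2}
$$

Let $\xi$ be the stationary Gaussian solution of $d\xi=\Delta\xi\,dt+\sqrt{2T}\,dB$, and start from $u(0)=\xi(0)$. The upper and lower velocities are

$$
v_+=\limsup_{t\to\infty}\frac{\langle u_0(t)\rangle}{t},\qquad v_-=\liminf_{t\to\infty}\frac{\langle u_0(t)\rangle}{t}.
$$

Equation (1) preserves the order of configurations, so $v_\pm$ are nondecreasing in $f$. Averaging (1) gives $|v_\pm-f|\le nA$.

### 2.2 Friction of one impurity

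A lone impurity in a medium moving with velocity $v$ exerts a force $\rho(t)$ that obeys

$$
\rho(t)=g\Big(vt+\xi_0(t)+\int_0^\infty p_s(0)\rho(t-s)\,ds-\theta\Big). \tag{3}
$$

To construct a solution, consider $\dot\phi=\Delta\phi+\delta_0\,g(vt+\xi_0+\phi_0-\theta)$. The profiles $AG$ and $-AG$ are a supersolution and a subsolution. Start from $AG$ at a time tending to $-\infty$. The solutions decrease to a limit, whose force solves (3).

This force is a fixed function of $\theta-vt$ and of the past noise. It is therefore stationary when $\theta$ is uniform, and we define

$$
F(v,T)=-\langle\rho\rangle. \tag{4}
$$

If (3) has several stationary solutions of this kind, any of them may be used.

### 2.3 Metastable states and barriers

Suppose the distant medium is held at $w$. Minimizing over all sites except the impurity leaves the energy

$$
e_w(y)=\frac{(y-w)^2}{2G_0}+V(y). \tag{5}
$$

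For $U>0$, call $y$ *$U$-stable* if there is $b>y$ such that $e_w\ge e_w(y)$ on $[y,b]$ and $e_w(b)\ge e_w(y)+U$. The $U$-stable points form a closed set that is bounded below and contains the global minima. Let $y_U(w)$ be the smallest of them. It has three properties.

**(i)** It is nondecreasing in $U$ and in $w$, and $y_U(w+1)=y_U(w)+1$. Indeed, lowering $w$ adds an increasing function to $e_w$, which preserves stability.

**(ii)** It minimizes $e_w$ on $(-\infty,b]$, since a minimizer further to the left would also be $U$-stable. Hence $g(y_U)=(y_U-w)/G_0$.

**(iii)** If $y\le y'\le y_U(w)$, then $e_w(y')-e_w(y)<U$. Otherwise the minimizer of $e_w$ on $[y,y']$ would be a smaller $U$-stable point.

The mean restoring force in this state is

$$
\Phi(U)=\frac1{G_0}\int_0^1\big[w-y_U(w)\big]\,dw=-\int_0^1g\big(y_U(w)\big)\,dw . \tag{6}
$$

Along a branch of minima, $de_w/dw=(w-y)/G_0$. Thus $\Phi(U)$ is the energy released by the jumps of $y_U$ in one period.

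The function $\Phi$ is nonincreasing. All critical points of $e_w$ lie within $AG_0$ of $w$, so for large $U$ the point $y_U$ is a global minimum and $\Phi(U)=0$. We set $U_\pi=\inf\{U:\Phi(U)=0\}$.

For a bistable impurity, $U_\pi$ is the barrier at the crossing of the two branches, as in [4]. In that case $\Phi(U)$ is their energy difference at the position where the barrier has dropped to $U$.

## 3 The $v$–$f$ characteristic

**Theorem 1.** *For every real $v$, every $0\le T\le1$ and every $\lambda\ge\ln(1/n)$,*

$$
\begin{aligned}
f\le v+nF(v,T)-C\lambda n^{8/7}\ &\Longrightarrow\ v_+\le v+e^{-\lambda},\\
f\ge v+nF(v,T)+C\lambda n^{8/7}\ &\Longrightarrow\ v_-\ge v-e^{-\lambda}.
\end{aligned}\tag{7}
$$

**Theorem 2.** *Let $\varepsilon_n=Cn^{1/7}\ln(1/n)$ and $0<U\le U_\pi+1$. There is $T_0(n,U)>0$ such that, for $0<T<T_0$,*

$$
\begin{aligned}
f\le n\,[\Phi(U)-\varepsilon_n]\ &\Longrightarrow\ v_+\le 2e^{-U/T},\\
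f\ge n\,[\Phi(U)+\varepsilon_n]\ &\Longrightarrow\ v_-\ge \tfrac12e^{-U/T}.
\end{aligned}\tag{8}
$$

In both theorems the sample is infinite and the limit $t\to\infty$ is taken first. They describe three regimes.

**1. Flow and moderately slow motion.** For $0<v\le1$, take $\lambda=\ln(1/nv)$. The velocity is then fixed to relative accuracy $n$. The error in the force is $o(n)$ as long as $\ln(1/v)\ll n^{-1/7}$. This includes the range where activation and retardation matter at the same time, which lies outside both [5] and [6].

**2. Creep at forces of order $n$.** Let $f=n\varphi$, and take $T\to0$ and then $n\to0$. If $\Phi$ passes strictly through the level $\varphi$ at $U$, then

$$
-T\ln v_\pm\to U,\qquad \Phi(U)=f/n. \tag{9}
$$

For a bistable impurity this applies to every $0<\varphi<\Phi(0^+)$. The laws $f\propto\ln v$ and $f_{\max}-f\propto(T\ln(1/v))^{2/3}$ of [4] correspond to the expansions of (9) near $U_\pi$ and near $0$.

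**3. The plateau.** Letting $U\downarrow U_\pi$ in (8) gives, at fixed $n$,

$$
\limsup_{T\to0}\,(-T\ln v_-)\le U_\pi\qquad\text{for all } f\ge Cn^{8/7}\ln(1/n). \tag{10}
$$

If in addition $f\ll n$, the first line of (8) shows that the activation energy tends to $U_\pi$ as $n\to0$. Collective pinning therefore cannot raise the barrier in this range of forces.

## 4 Interference of impurities

We build a trial profile which the true solution can overtake only at exceptional points. The scales are

$$
r=\lfloor n^{-2/7}\rfloor,\qquad L=n^{-1/2},\qquad M=\lceil n^{-2}\rceil .
$$

We also use a spare force $a$ with $C_1n^{1/7}\le a\le1$, where $C_1$ is a large constant.

The profile is placed on a paraboloid $P_j(x)=|x-j|^2/M$ with vertex $j\in\mathbb Z^3$. Modulo one, $P_j$ depends only on $j$ modulo $M$, so there are only $M^3$ different cases. In each of them the shifted phases $\theta_x-P_j(x)$ are independent and uniform. We often omit the index $j$.

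### 4.1 Reference impurities

Call an impurity *isolated* if no other lies within distance $2r$ in the maximum norm. Let $I$ be the set of isolated impurities and $J$ the set of the others. The cubes $Q_x$ of radius $r$ around the points of $I$ are disjoint. The *star* of $x$ consists of $x$ and its six neighbours.

Give every site $x$ its own noise field $B^x$. For $x\in I$ it equals $B$ on $Q_x$. In all other cases and places it is an independent copy.

The reference medium has a heat kernel $q$. For Theorem 1 we take $q=p$. For Theorem 2 we take the kernel of $Q_x$ with zero boundary values.

Let $\xi^x$ be the stationary Gaussian field generated by $B^x$ and $q$. Let $\rho_x$ solve (3) at $x$, with the field $\xi^x$, the kernel $q$ and the phase $\theta_x-P_j(x)$. In Sections 4 and 5, $F$ denotes $-\langle\rho_x\rangle$ for the chosen medium.

Given $\omega$, the $\rho_x$ are independent and their law does not depend on $\omega$. Hence the pairs $(\omega_x,\rho_x)$ are independent and identically distributed.

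For $x\in I$ put

$$
\eta^x(z,t)=\xi^x_z(t)-\xi_z(t)+\int_0^\infty q_s(x,z)\rho_x(t-s)\,ds .
$$

The two noises coincide at $x$, so

$$
\partial_t\eta^x(x)=\Delta\eta^x(x)+\rho_x,\qquad \rho_x=g\big(vt+\xi_x+\eta^x(x)+P_j(x)-\theta_x\big). \tag{11}
$$

For $z$ in the star of $x$, and given $\omega$,

$$
\operatorname{Var}(\xi^x_z-\xi_z)\le CT/r,\qquad 0\le\int_0^\infty\big[p_s(z-x)-q_s(x,z)\big]ds\le C/r . \tag{12}
$$

For $q=p$, the variance bound follows by summing the fourth bound of (2) outside $Q_x$. For the cube, use $(p-q)^2\le p^2-q^2$. The variance is then at most $T$ times the difference of the two Green functions, which is $O(1/r)$ near the centre.

### 4.2 Superposition

Define the sources

$$
\sigma_x=\omega_x(\rho_x+a)+2A\,\mathbf 1_J(x),\qquad \bar\sigma=\langle\sigma_x\rangle=n(a-F)+O(n^{8/7}).
$$

On $J$ they exceed any possible pinning force. We add up their fields, keeping a memory of length $L^2$:

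$$
W(z,t)=\sum_{z'}\int_0^{L^2}p_s(z-z')\big[\sigma_{z'}(t-s)-\bar\sigma\big]ds-a\big(G_0-\tfrac1{12}\big).
$$

Differentiation gives

$$
(\partial_t-\Delta)W=\sigma-\bar\sigma-R,\qquad R(z,t)=\sum_{z'}p_{L^2}(z-z')\big[\sigma_{z'}(t-L^2)-\bar\sigma\big]. \tag{13}
$$

Let $S^x(z,t)$ be the part of the sum in $W$ with $|z'-x|_\infty>2r$. For $x\in I$ and $z$ in its star, (2) and (12) give

$$
W(z)-\eta^x(z)=\pm\frac a{12}+S^x(z)-(\xi^x_z-\xi_z)+O(1/r+nr^2). \tag{14}
$$

The upper sign holds at $z=x$ and the lower sign at the neighbours. The last term is $O(n^{2/7})$, hence smaller than $a/100$.

Call $(x,t)$ *regular* if, for every $j$,

$$
|R(x,t)|\le\frac{na}{100},\qquad |S^{x'}(z,t)|\le\frac a{100},\qquad|\xi^{x'}_z(t)-\xi_z(t)|\le\frac a{100}. \tag{15}
$$

The last two bounds are required for every $x'\in I$ in the star of $x$ and every $z$ in the star of $x'$. By (14), $W-\eta^{x'}$ is then nonnegative at $x'$ and at most $-a/24$ at its neighbours.

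The trial profile is $K^j(x)=\eta^x(x)$ on $I$ and $K^j=W$ elsewhere. We compare it with $\psi=u-\xi-vt$ at the force

$$
f=v+nF-3na. \tag{16}
$$

**Lemma 1.** *Let $\delta=a/8A$. Suppose that at time $t$ the function $\psi-P_j-K^j$ takes its maximum $D$ at a regular point $x$, and that $D\in\mathbb Z+[0,\delta]$. Then $\partial_t(\psi-K^j)(x,t)\le0$.*

*Proof.* At the maximum, $\Delta\psi\le6/M+\Delta K$. Therefore

$$
\partial_t(\psi-K)\le 6/M+f-v+\omega_xg(u_x-\theta_x)-(\partial_t-\Delta)K .
$$

Suppose $x\in I$. By (11),

$$
(\partial_t-\Delta)K(x)=\rho_x+\sum_{z\sim x}\big[\eta^x(z)-W(z)\big]\ge\rho_x+a/4 .
$$

By (11) and periodicity, $g(u_x-\theta_x)\le\rho_x+A\delta$. The derivative is thus at most $Cn-a/8$, which is negative.

Suppose $x\notin I$. Replacing $W$ by $\eta^{x'}$ at an isolated neighbour $x'$ can only lower $\Delta K(x)$. Hence $(\partial_t-\Delta)K\ge\sigma_x-\bar\sigma-R$. Since $\sigma_x\ge\omega_xg$, the derivative is at most

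$$
6/M+f-v+\bar\sigma+R\le-na+O(n^{8/7})\le0. \qquad\square
$$

### 4.3 Size of the fluctuations

Put $k(z)=e^{-c|z|/L}/(|z|+r)$. Then $k\le1/r$, $\sum k\le CL^2$ and $\sum k^2\le CL$. By (2), both $S^x$ and $R/n$ have the form

$$
\Sigma=\sum_z\int\mu_z(ds)\,\big[\sigma_z(t-s)-\bar\sigma\big], \tag{17}
$$

where $\mu_z$ is a positive measure on $[0,L^2]$ of mass at most $Ck(z-x)$. Appendix A proves that, for $\lambda\ge1$,

$$
\operatorname{Prob}\big(|\Sigma|>C\lambda n^{1/7}\big)\le3e^{-\lambda}. \tag{18}
$$

The proof uses only that the pairs $(\omega_z,\rho_z)$ are independent and identically distributed, and that $\rho_z$ is bounded and stationary.

## 5 Rare regions

Non-regular points exist in every infinite sample, and some remain non-regular forever. We show that each of them can help only a limited number of paraboloids to advance.

**Lemma 2.** *Suppose every non-regular point carries a defect of one of two kinds, both defined covariantly under lattice translations.*

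- *A frozen defect depends only on $(\omega,\theta)$, does not depend on time, and has probability at most $n^{11}$.*
- *A thermal defect has probability at most $\mathcal P$ at each time. It is present whenever the last condition of (15) fails.*

*Then, at the force (16),*

$$
v_+\le v+Cn^{-11}\sqrt{\mathcal P}. \tag{19}
$$

Frozen defects do not contribute to the right-hand side. This is what allows $T\to0$ at fixed $n$.

*Proof.* **1. Rough bounds.** We have $\psi(\cdot,0)=0$ and $|(\partial_t-\Delta)\psi|\le C$. By (2),

$$
|\psi|\le Ct,\qquad|\psi(x+e,t)-\psi(x,t)|\le C\sqrt t. \tag{20}
$$

Let $\Xi(x,t)$ be the largest of the noise differences in (15), and put $Z=C(1/n+\Xi)$. For every $j$, the quantity $Z(x,t)$ bounds $|K^j|$ on the star of $x$, and it also bounds $|\partial_tK^j(x)|$. We have $\langle Z^8\rangle\le Cn^{-8}$. In the absence of a thermal defect, $Z\le Z_0=C/n$.

Define

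$$
D_j(t)=\max_x(\psi-P_j-K^j),\qquad D_j^*(\tau)=\max_{t\le\tau}D_j(t),\qquad\Psi(x,\tau)=\max_{t\le\tau}\psi(x,t).
$$

On bounded time intervals, $K^j$ almost surely grows more slowly than $|x|$. The maximum over $x$ is therefore attained on a finite set, and $D_j$ is locally Lipschitz. Where $\dot D_j$ exists, it equals $\partial_t(\psi-K^j)$ at every maximizer.

**2. Geometry of a contact.** Let $x$ be a maximizer at a time with $\dot D_j>0$. Then $\partial_t\psi(x)\ge-Z$, and so $\Delta\psi(x)\ge-CZ$. The six numbers

$$
P_j(x+e)-P_j(x)+2Z-\big[\psi(x+e)-\psi(x)\big]
$$

are nonnegative, and their sum is at most $CZ$. It follows that

$$
\Big|\psi(x+e)-\psi(x)-\frac{2(x-j)\cdot e}{M}\Big|\le CZ,\qquad\dot D_j\le CZ. \tag{21}
$$

Thus, at a given time, at most $(CMZ)^3$ vertices $j$ have such a rising contact at $x$.

**3. Crossing the integers.** Up to time $\tau$, the function $D_j^*$ crosses at least $D^*_j(\tau)-D_j(0)_+-2$ intervals $[\ell,\ell+\delta]$ with integer $\ell\ge0$. At almost every time at which it grows inside such an interval, $D_j=D_j^*$ and $\dot D_j>0$. By Lemma 1, every maximizer then has a defect.

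Call the pair $(j,\ell)$ *frozen* if, at one of these times, some maximizer has no thermal defect. Let $N_j$ be the number of such $\ell$. Every other crossing takes place entirely at thermal defects. Hence

$$
D_j^*(\tau)\le D_j(0)_++2+N_j+\frac1\delta\int_0^\tau(\dot D_j)_+\,\mathbf 1\{\text{the maximizers have thermal defects}\}\,dt. \tag{22}
$$

**4. Thermal defects.** By translation invariance, the mean of a sum over contact points $x$ for one vertex equals the mean of the sum over vertices $j$ for one point. By (21), the mean of the integrand in (22) is therefore at most

$$
CM^3\langle Z^4\mathbf 1_{\rm thermal}\rangle\le Cn^{-10}\sqrt{\mathcal P}.
$$

Since $\delta\ge n$, the last term of (22) has mean at most $Cn^{-11}\sqrt{\mathcal P}\,\tau$.

**5. Frozen defects.** Fix $x$, and consider the frozen pairs for which $x$ is the maximizer without a thermal defect. Group them according to the integer part of $\psi(x,t)$ at the time of contact. Since $D_j\ge0$ at that time, $\psi(x,t)\ge-Z_0$. There are thus at most $\Psi(x,\tau)+CZ_0$ groups.

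Take two pairs in the same group, with vertices $j,j'$ and times $t\le t'$. The second contact is a running maximum, so $D_{j'}(t)\le D_{j'}(t')$. This gives

$$
\psi(x+e,t)-\psi(x,t)\le P_{j'}(x+e)-P_{j'}(x)+2Z_0+1 .
$$

Comparing with (21) for the six vectors $e$ yields $|j-j'|\le CMZ_0$. For a given group and vertex, $\ell$ takes at most $CZ_0$ values. Each group therefore contains at most $CM^3Z_0^4\le Cn^{-10}$ pairs. Exchanging vertices and points as in step 4,

$$
\langle N_0\rangle\le Cn^{-10}\big\langle\mathbf 1_{\rm frozen}(0)\,[\Psi(0,\tau)+CZ_0]\big\rangle .
$$

By (20), $\Psi(x,\tau)-\Psi(0,\tau)=O(\sqrt\tau)$ for fixed $x$. We may thus replace the indicator by its average over a large fixed cube, at a cost $o(\tau)$. The ergodic theorem for $(\omega,\theta)$ then gives

$$
\langle N_0\rangle\le Cn\,\langle\Psi(0,\tau)\rangle+o(\tau).
$$

**6. Conclusion.** We have $\Psi(0,\tau)\le D_0^*(\tau)+\max_{t\le\tau}K^0(0,t)$. The last term has mean $o(\tau)$, because $|K^0(0,t)|$ is bounded by a constant plus the modulus of a stationary Gaussian process. Also $\langle D_0(0)_+\rangle<\infty$.

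The rate $\nu=\limsup\langle\Psi(0,\tau)\rangle/\tau$ is finite by (20). By (22) it satisfies

$$
\nu\le Cn\,\nu+Cn^{-11}\sqrt{\mathcal P}.
$$

Since $v_+\le v+\nu$, this proves (19). $\square$

The reflection $u\to-u$ changes $f,v,F$ into $-f,-v,-F$, and $g(y)$ into $-g(-y)$. It therefore gives $v_-\ge v-Cn^{-11}\sqrt{\mathcal P}$ at the force $f=v+nF+3na$. The defect estimates below are two-sided and apply to both cases.

## 6 Stationary motion and creep

### 6.1 Arbitrary temperature: proof of Theorem 1

Take $q=p$ and $a=C_2\lambda n^{1/7}$, with $C_2$ large. If $a>1$, then (7) follows from $|v_\pm-f|\le nA$ and $|F|\le A$.

Otherwise, declare every non-regular point a thermal defect, and use no frozen defects. By (18) and the Gaussian bound (12), each condition in (15) fails with probability at most $3e^{-40\lambda}$. There are at most $CM^3$ conditions, so $\mathcal P\le Cn^{-6}e^{-40\lambda}$.

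The error in (19) is then at most $Cn^{-14}e^{-20\lambda}\le e^{-\lambda}$. Monotonicity in $f$ completes the proof. $\square$

### 6.2 Low temperature: proof of Theorem 2

Take the cube as the reference medium, and set

$$
v=e^{-U/T},\qquad h=r^{-1/2},\qquad a=C_2n^{1/7}\ln(1/n).
$$

Here $o(1)$ refers to $T\to0$ at fixed $n$ and $U$. Write $F_r$ for the friction in the cube. Define $y^r_U$ and $\Phi_r$ as in Section 2.3, with $G_0$ replaced by the central value $G_r=G_0-O(1/r)$ of the Green function of the cube.

The points that enter the definition of $y_U(w)$ lie within a distance $C$ of $w$. On this range, changing $G_0$ into $G_r$ changes the slope of $e_w$ by less than a shift of $w$ by $C/r$ does. Hence $y_U^r(w)$ lies between $y_U(w-C/r)$ and $y_U(w+C/r)$, and $|\Phi_r-\Phi|\le C/r$.

For a reference impurity with phase $\vartheta$, put $w=vt-\vartheta$, and let $X(t)$ be the argument of $g$ in (3). Define its deviation from the metastable state by

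$$
d(t)=\min\Big\{1,\ \operatorname{dist}\big(X(t),\,[y_U^r(w-h),\,y_U^r(w+h)]\big)\Big\}.
$$

Appendix B shows that, uniformly in the phase and in $0\le s<1$,

$$
\operatorname{Prob}(d>s\mid\vartheta)\le e^{-[\gamma s-o(1)]/T},\qquad\gamma=ch\sqrt U. \tag{23}
$$

Given $t$, let $i=\lfloor Mvt\rfloor$ and $w_z=i/M-\theta_z+P_j(z)$. Put

$$
\rho_z^\circ=g\big(y^r_U(w_z)\big),\qquad\beta_z=A\big[y_U^r(w_z+2h)-y_U^r(w_z-2h)\big].
$$

These quantities depend on $i$ only modulo $M$. By (6) and property (i), $\langle\rho^\circ_z\rangle=-\Phi_r(U)$ and $\langle\beta_z\rangle=4Ah$. For $s\le L^2$ and small $T$, the drive at time $t-s$ is within $h$ of $w_z$. Hence

$$
|\rho_z(t-s)-\rho_z^\circ|\le\beta_z+2A\,d_z(t-s).
$$

Averaging and using (23), we obtain

$$
|F_r-\Phi(U)|\le Ch\quad\text{for small }T. \tag{24}
$$

Let $\Sigma^\circ$ be the sum (17) formed with $\rho^\circ$ in place of $\rho$ and centred by its own mean. Let $\bar d_z$ be the average of $d_z(t-s)$ with respect to $\mu_z$. Then

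$$
|\Sigma|\le|\Sigma^\circ|+C\sum_zk(z-x)\,\omega_z\beta_z+C\sum_zk(z-x)\,\bar d_z+Ch. \tag{25}
$$

*Frozen defects.* Declare one if, for some $i$ and $j$, either of the first two terms of (25) exceeds $a/400$ in one of the sums needed in (15). The second term has mean $O(h)=O(n^{1/7})$. Apply Appendix A to both terms with $\lambda=20\ln(1/n)$. The probability is at most $CM^4n^{20}\le n^{11}$.

*Thermal defects.* Given $(\omega,\theta)$, the $\bar d_z$ are independent. By (23) and Jensen's inequality, $\langle e^{\gamma\bar d_z/T}\rangle\le e^{o(1)/T}$. The number of sites with $|z-x|\le1/n$ does not depend on $T$. For small $T$, therefore,

$$
\operatorname{Prob}\Big(\sum_{|z-x|\le1/n}\bar d_z>5U/\gamma\Big)\le e^{-4U/T}.
$$

Outside this event, the third term of (25) is at most $CU/(\gamma r)+n\le Ch$. Here $n$ bounds the contribution of the more distant sites.

Declare a thermal defect if this event occurs for one of the sums, or if the last condition of (15) fails. By (12), the latter has probability at most $Ce^{-ca^2r/T}\le Ce^{-4U/T}$. Thus $\mathcal P\le CM^3e^{-4U/T}$, and every point without a defect is regular.

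For small $T$ the error in (19) is less than $v/2$. Combining this with (16), (24) and monotonicity in $f$ gives (8). $\square$

## 7 Conclusions

For the three-dimensional elastic model, local pinning theory gives the exact first-order term in the impurity concentration. The combined effect of impurity pairs, long-range distortions, rare regions and collective thermal fluctuations is bounded by a force of order $n^{8/7}$ times a logarithm. At low temperature the bound holds at fixed $n$, and the saturation of the creep barrier predicted in [4,6] becomes a theorem about the infinite system.

The exponent $8/7$ comes from balancing the fraction $nr^3$ of non-isolated impurities against the thermal fluctuation $r^{-1/2}$ arriving from outside a cube. We do not claim that it is optimal. We have not determined the barrier at forces below $n^{8/7}\ln(1/n)$, where collective creep is expected to take over eventually. The plastic regimes of [4], which involve dislocations, lie outside the model (1).

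**Table 1. Main symbols.**

| Quantity | Symbol | See |
|---|---|---|
| friction of one impurity | $F(v,T)$ | (4) |
| smallest $U$-stable state | $y_U(w)$ | Sec. 2.3 |
| energy released per period | $\Phi(U)$ | (6) |
| saturated barrier | $U_\pi$ | Sec. 2.3 |
| isolation radius, memory length, spare force | $r,\ L,\ a$ | Sec. 4 |
| paraboloid, trial profile | $P_j,\ K^j$ | Sec. 4 |

## Appendix A. Details on the sums over impurities

Split

$$
\sigma_z-\bar\sigma=\big[\omega_z(\rho_z+a)-n(a-F)\big]+2A\big[\mathbf 1_J(z)-\langle\mathbf 1_J\rangle\big].
$$

The first bracket contributes independent centred terms to (17). They are bounded by $Ck\le C/r$ and have total variance at most $Cn\sum k^2\le CnL$. By Bernstein's inequality, their sum is at most $C(\sqrt{\lambda nL}+\lambda/r)$ in modulus, except with probability $2e^{-\lambda}$. The same bound applies to the centred sum of $k\,\omega_z\beta_z$ in (25).

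In the second bracket, the mean contributes at most $Cn^2r^3L^2=Cnr^3$. To bound $\sum k\mathbf 1_J$, tile the lattice with cubes of side $r$.

The number $N$ of points of $J$ in a cube is at most $N'\mathbf 1\{N'\ge2\}$, where $N'$ counts the impurities within distance $2r$ of the cube. This count is binomial with mean $m\le Cnr^3\le1$. Hence, for $0\le s\le1$,

$$
\langle e^{sN}\rangle\le1+s\,\big\langle N'e^{N'}\mathbf 1\{N'\ge2\}\big\rangle\le1+Csm^2 .
$$

The cubes fall into a bounded number of classes, within each of which the counts are independent. The weight $k$ varies by a bounded factor over a cube. Hölder's inequality gives

$$
\Big\langle\exp\Big(cr\sum k\mathbf 1_J\Big)\Big\rangle\le\exp\big(Cr\,m^2L^2/r^3\big)\le\exp(Cr\cdot nr^3).
$$

Thus $\sum k\mathbf 1_J\le C(nr^3+\lambda/r)$, except with probability $e^{-\lambda}$. Finally, $\sqrt{nL}=n^{1/4}$, $1/r\le Cn^{2/7}$ and $nr^3\le n^{1/7}$. This proves (18).

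## Appendix B. Details on the relaxation of one impurity

We prove (23). In this appendix $e_w$ and $y_U$ refer to the cube $Q$, and $\xi^Q$ is its Gaussian field. The time $t$ is fixed and $w=vt-\vartheta$.

### B.1 A comparison process

In the frame of the impurity, the field in $Q$ is driven by a bulk force $v$ and has boundary value $vt'-\vartheta$ at time $t'$. Let $\Delta H=-1$ in $Q$, with $H=0$ outside. Subtracting $v(H-H_0)$ from the field removes the bulk force and leaves the central value $X$ unchanged. It raises the boundary value by $vH_0=o(1)$.

Call the resulting field $X'$. At all times,

$$
|X'-\xi^Q-(vt'-\vartheta)|\le C .
$$

We compare $X'$ with a process $\hat X$ that has the same noise, a constant boundary value $\hat w$, and the pinning force

$$
\hat g(y)=g(y)-(2A+4)\min\{1,(y-b)_+/\iota\}\le g(y).
$$

This adds a wall of small width $\iota$ at a point $b$.

The process $\hat X$ is a gradient diffusion. In its equilibrium measure, $\hat X_0$ has the weight $e^{-\hat e/T}$, where $\hat e'(y)=(y-\hat w)/G_r-\hat g(y)$. The deviation of $\hat X$ from the harmonic profile with central value $\hat X_0$ is an independent Gaussian field.

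For the choices of $b$ and $\hat w$ made below, $\hat e$ has the following properties:

- it equals $e_{\hat w}$ up to $b$;
- it changes by at most $C\iota$ on $[b,b+\iota]$;
- its slope is at least $1$ beyond $b+\iota$.

Its normalizing integral is at least $cTe^{-\hat e(y)/T}$ for every $y$ within a bounded distance of $w$. We let $\iota\to0$ after $T\to0$.

### B.2 No premature jumps

Take $y_*=y_U(w+h)$ and $\hat w=w+h/2$. Let $b$ be the first point to the right of $y_*$ at which $e_{w+h}$ has risen by $U$. Since $y_*$ is a critical point, $b-y_*\ge c\sqrt U$.

Up to a constant, $e_{\hat w}(y)=e_{w+h}(y)+hy/2G_r$. For a small enough constant in $\gamma$, we therefore have

$$
\hat e(y)-\hat e(y_*)\ge\gamma\,(y-y_*)\ \text{ on }[y_*,b],\qquad\hat e(b)-\hat e(y_*)\ge U+\gamma. \tag{26}
$$

Take $\hat X$ stationary, constructed as in Section 2.2. Then $|\hat X-\xi^Q-\hat w|\le C$. For a large constant $C'$, it lies above $X'$ at time $t-C'/v$. Its boundary value remains higher up to time $t$, so the order persists unless $\hat X_0$ reaches $b$.

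To bound the probability of reaching $b$, divide this time interval into steps of a small fixed length. The process $\hat X_0$ is the sum of $\xi^Q_0$ and a Lipschitz function. If the step is small enough, a change larger than $\iota$ within one step has probability at most $Ce^{-(U+\gamma)/T}$. By (26), at the start of a step,

$$
\operatorname{Prob}(\hat X_0\ge b-\iota)\le(C/T)\,e^{-(U+\gamma-C\iota)/T}.
$$

The number of steps is of order $e^{U/T}$. Hence $b$ is reached with probability at most $e^{-[\gamma-o(1)]/T}$.

Equation (26) also gives $\operatorname{Prob}(\hat X_0(t)>y_*+s)\le e^{-[\gamma s-o(1)]/T}$. Together these estimates bound the upper tail in (23).

### B.3 No delayed jumps

Take $b=y_*=y_U(w-h)$ and $\hat w=w-h/2$. Now $e_{\hat w}(y)=e_{w-h}(y)-hy/2G_r$, up to a constant. Property (ii) gives

$$
\hat e(y)-\hat e(y_*)\ge h(y_*-y)/2G_r\qquad(y\le y_*). \tag{27}
$$

On $(-\infty,y_*]$ the slope of $e_{w-h}$ is bounded above, so a rise of $U/2$ requires a distance of at least $cU$. By property (iii), the tilt then lowers all rises to at most $U'=U-chU$. For small $\iota$ we obtain

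$$
\hat e(y')-\hat e(y)\le U'\qquad\text{whenever } y' \text{ lies between } y \text{ and } y_* .
$$

For a smooth function $\phi$,

$$
|\phi(y)-\phi(y_*)|^2\le|y-y_*|\,\Big|\int_{y_*}^y\phi'(y')^2\,dy'\Big| .
$$

Integrate this against $e^{-\hat e(y)/T}$ and exchange the integrals. The bound on the rises and the quadratic growth of $\hat e$ give

$$
\operatorname{Var}\phi\le Ce^{U'/T}\langle\phi'^2\rangle .
$$

The remaining Gaussian variables satisfy a Poincaré inequality with constant $C(r)T$. The change to these variables is linear and does not depend on $T$. The spectral gap of $\hat X$ is therefore at least $c(r)\,Te^{-U'/T}$.

Start $\hat X$ at time $t-h/2v$ from $\xi^Q+w-C'$, which lies below $X'$. Its boundary value and its pinning force are both lower, so it stays below $X'$ up to time $t$.

Its initial law is Gaussian, and the density of this law relative to equilibrium has $L^2$ norm at most $e^{C(r)/T}$. At time $t$, the distance from equilibrium in total variation is thus at most

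$$
\exp\Big[C(r)/T-c(r)\,hT\,e^{(U-U')/T}\Big].
$$

This is smaller than any exponential in $1/T$. By (27), $\operatorname{Prob}(X(t)<y_*-s)\le e^{-[\gamma s-o(1)]/T}$, which completes the proof of (23). $\square$

## References

[1] R. Labusch, Crystal Lattice Defects **1**, 1 (1969).

[2] A. I. Larkin and Yu. N. Ovchinnikov, J. Low Temp. Phys. **34**, 409 (1979).

[3] A. Larkin and S. Brazovskii, Solid State Commun. **93**, 275 (1995).

[4] S. Brazovskii and T. Nattermann, Adv. Phys. **53**, 177 (2004); arXiv:cond-mat/0312375.

[5] A. U. Thomann, V. B. Geshkenbein and G. Blatter, arXiv:1110.4247 and arXiv:1709.03369.

[6] M. Buchacek, R. Willa, V. B. Geshkenbein and G. Blatter, arXiv:1802.00652 and arXiv:1903.09083.

[7] M. Buchacek, V. B. Geshkenbein and G. Blatter, arXiv:2008.08010.

[8] N. Dirr, P. W. Dondl and M. Scheutzow, Interfaces Free Bound. **13**, 411 (2011).

[9] T. Bodineau and A. Teixeira, Commun. Math. Phys. **334**, 843 (2015); P. W. Dondl and M. Scheutzow, arXiv:1407.7379.

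[10] J. Fischer and J. Ingmanns, arXiv:2603.12179 and arXiv:2611.32724.

[11] W. M. Feldman and I. C. Kim, arXiv:2512.11152.

[12] A. A. Middleton, Phys. Rev. Lett. **68**, 670 (1992).

[13] D. Cioranescu and F. Murat, "A strange term coming from nowhere", in *Topics in the Mathematical Modelling of Composite Materials* (Birkhäuser, 1997).

[14] K. Tso, Commun. Partial Differ. Equ. **10**, 543 (1985); L. A. Caffarelli, P. E. Souganidis and L. Wang, Commun. Pure Appl. Math. **58**, 319 (2005).

[15] A. B. Kolton, A. Rosso, T. Giamarchi and W. Krauth, Phys. Rev. B **79**, 184207 (2009).

[16] R. Holley, S. Kusuoka and D. Stroock, J. Funct. Anal. **83**, 333 (1989).

[17] H. Fukuyama and P. A. Lee, Phys. Rev. B **17**, 535 (1978); P. A. Lee and T. M. Rice, Phys. Rev. B **19**, 3970 (1979).
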